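\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{criterion}[theo]{Criterion}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{\bf Optimal moment conditions for the recurrence of\\ multidimensional affine recursions in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which logarithmic moments guarantee that the critical affine recursion $X_n=A_nX_{n-1}+B_n\in\RR^d$ is recurrent. The matrices $A_n$ may be similarities, of rank 1, non negative, or strongly irreducible (invertible or not). For instance, in the invertible case with bounded $B_n$, it is enough that $\ln^+\|A_1\|$ has a moment of order $1$ and $\ln^+\|A_1^{-1}\|$ a moment of order $2/3$, and the exponent $2/3$ cannot be lowered. The proof rests on a recurrence criterion for almost multiplicative semigroups, which requires no finite variance.
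\end{abstract}

\noindent Keywords: affine recursion, recurrence, ladder epochs, products of random matrices, infinite variance.

\noindent MSC 2020: 60J05, 60B15, 60G50.

\section{Introduction}

Let $d\geq2$. We write $|\cdot|$ for the euclidean norm of $\RR^d$ and $\|\cdot\|$ for the operator norm on the set $\mathcal M(d,\RR)$ of real $d\times d$ matrices. Consider i.i.d.\ random variables $g_n=(A_n,B_n)$, $n\geq1$, with law $\mu$ on $\mathcal M(d,\RR)\times\RR^d$, and the Markov chain
\[
X_0^x=x,\qquad X_n^x=A_nX_{n-1}^x+B_n .
\]
No independence between $A_n$ and $B_n$ is assumed. The chain is \emph{recurrent} if there is a constant $K$ such that $\liminf_n|X_n^x|\leq K$ a.s.\ for every $x\in\RR^d$.

Let $\bar\mu$ be the law of $A_1$, and $T$ the semigroup generated by its support. We call $\mu$ \emph{critical} when $\EE\ln^+\|A_1\|<\infty$ and the Lyapunov exponent $\gamma_{\bar\mu}=\lim_n\frac1n\EE\ln\|A_n\cdots A_1\|$ is $0$. We call it \emph{non degenerate} when some element of $T$ has spectral radius $>1$. For critical, invertible and strongly irreducible matrices, this only excludes isometries of a euclidean structure (Remark \ref{rem-nd}).

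R.~Aoun, S.~Brofferio \& M.~Peign\'e \cite{ABP} proved recurrence in the critical case for four classes of matrices: similarities ({\bf S}), invertible strongly irreducible matrices ({\bf I}), rank 1 matrices ({\bf Rk1}) and non negative matrices ({\bf Nn}). We keep their labels, without their moment assumptions, and add the class {\bf Ir} of strongly irreducible matrices which may be singular. The definitions are listed in Subsection \ref{sec-hyp}. The size of $A_1$ from below is measured by the \emph{reverse variable}
\[
R:=\ln^+\|A_1^{-1}\|\quad\text{in cases {\bf S}, {\bf I}},\qquad
R:=\ln^-|A_1V_0|\quad\text{in cases {\bf Rk1}, {\bf Nn}, {\bf Ir}},
\]
where $V_0$ is a unit vector, independent of the $g_n$, whose direction has a $\bar\mu$-invariant law. With the convention $1/\infty=0$, the main result reads as follows.

\begin{theo}\label{thm-main}
Fix one of the five cases, and let $1\leq p<\infty$ and $0<q,r\leq\infty$. The following assertions are equivalent.
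\begin{enumerate}
\item The chain is recurrent for every critical and non degenerate law $\mu$ of this case such that
\[
\ln^+\|A_1\|\in L^p,\qquad \ln^+|B_1|\in L^q,\qquad R\in L^r .
\]
\item The exponents satisfy
\[
\begin{array}{ll}
\text{in case {\bf S}:}& q\geq2\ \text{ and }\ \dfrac1q+\dfrac1{\max(r,1)}\leq1;\\[4mm]
\text{in case {\bf I}:}& \text{either }\ q\geq2\ \text{ and }\ \dfrac1q+\dfrac1r\leq1,\\[3mm]
&\text{or }\ q=\infty\ \text{ and }\ \dfrac1{\max(p,2)}+\dfrac1r\leq2;\\[4mm]
\text{in cases {\bf Rk1}, {\bf Nn}, {\bf Ir}:}\quad& \min(p,q)\geq2\ \text{ and }\ \dfrac1{\min(p,q)}+\dfrac1r\leq1 .
\end{array}
\]
\end{enumerate}
When assertion 2 fails, there is such a law $\mu$ for which $|X_n^0|\to\infty$ a.s.
\end{theo}

The theorem of \cite{ABP} requires $q>2$. For the matrices, it requires a second moment in case {\bf S}, moments of orders $2+\varepsilon$ and $3+\varepsilon$ in case {\bf Rk1}, and exponential moments in cases {\bf I} and {\bf Nn}. Its authors suggest that second moments should be enough in case {\bf I}. Indeed $p=q=r=2$ is admissible in all five cases, but most of Theorem \ref{thm-main} concerns what happens below the second moment. Let us spell this out in case {\bf I}.
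\begin{itemize}
\item For $\ln^+\|A_1\|$, the first moment, which is needed to define $\gamma_{\bar\mu}$, is enough.
\item For $1\leq r\leq 2$, the moment required from $\ln^+|B_1|$ is given by the conjugate exponent of $r$.
\item If $B_1$ is bounded, the optimal reverse exponent is $r=2/3$ for $p\leq2$, and $r=p/(2p-1)$ for $p\geq2$. In particular, criticality, non degeneracy and strong irreducibility alone do not imply recurrence, even for a constant $B_1$.
\end{itemize}
The theorem classifies moment assumptions, not individual laws. We do not determine the optimal $r$ when both $\|A_1\|$ and $|B_1|$ are bounded.

In dimension one, recurrence under logarithmic moments of order $2+\varepsilon$ goes back to L.~Elie \cite{E} and to M.~Babillot, P.~Bougerol \& L.~Elie \cite{BBE}. For non negative coefficients, G.~Alsmeyer \& A.~Iksanov \cite{AI} allow an infinite variance. They assume either Spitzer's condition and a bound on the conditional tail of $B_1$ given $A_1$, or a bound $B_1\leq C(1+A_1)$ and a logarithmic moment for the ladder time. Their results show that, on the line, $q\geq2$ is necessary and that the dependence between $A_1$ and $B_1$ matters. In higher dimension, S.~Brofferio, M.~Peign\'e \& C.~Pham \cite{BPP} treated positive matrices with uniformly comparable entries. To our knowledge, \cite{ABP} is the most general recurrence result so far. The recent paper \cite{ABP2} proves local contraction under second moments, but keeps the assumptions of \cite{ABP} for recurrence.

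As in \cite{E} and \cite{ABP}, we observe the chain at descending ladder times. In \cite{ABP} their tail is estimated by conditioned limit theorems such as \cite{GLP,Pham}, which belong to the Gaussian regime. We use no such estimate. Instead, we cut the sequence $(g_n)$ into i.i.d.\ blocks on which the norm is multiplicative up to a constant, and we work with two renewal functions. The blocks come from a variant of the pivoting technique of S.~Gou\"ezel \cite{Go}, which was developed for strongly irreducible proximal matrices by A.~P\'eneau \cite{Pe1,Pe2}. We also use P\'eneau's observation \cite{Pe2} that the cancellation in a product of invertible matrices has twice as many moments as the factors. The versions we need are proved here in full.

Section \ref{sec-crit} contains the criterion. In Section \ref{sec-appl} we apply it to the five classes and prove that assertion 2 implies assertion 1. The transient examples which give the converse are built in Section \ref{sec-opt}. The construction of the blocks is postponed to Section \ref{sec-app}.

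\subsection{Tools and notations}

We set $A_{n,k}=A_n\cdots A_k$, an empty product being the identity $I$, and $x\wedge y=\min(x,y)$. The letters $c,C$ denote positive constants which may change from line to line, and $\ind$ denotes an indicator.

A \emph{word} is a finite sequence $\bw=(g_1,\dots,g_m)$ of affine maps, called its \emph{letters}. We write $A(\bw)$ and $B(\bw)$ for the linear part and the translation part of $g_m\circ\dots\circ g_1$. Words are concatenated from left to right, so that $A(\bw\bw')=A(\bw')A(\bw)$.

\begin{defi}
A semigroup $\Gamma$ of matrices is \underline{almost multiplicative} if there is $c_0\geq0$ such that $\|MM'\|\geq e^{-c_0}\|M\|\,\|M'\|$ for all $M,M'\in\Gamma$.
\end{defi}

Here is the basic example. For $K\geq1$, let $\mathcal P_K$ be the set of non negative square matrices of a given size in which each entry is at most $K$ times any entry of the same row or column. Then $\mathcal P_KM\mathcal P_K\subset\mathcal P_K$ for every non negative matrix $M$. All entries of an element of $\mathcal P_K$ are comparable to its norm, so $\mathcal P_K$ is an almost multiplicative semigroup.

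\section{A criterion for recurrence in almost multiplicative semigroups}\label{sec-crit}

Set $S_{k,n}=\ln\|A_{n,k+1}\|$ and $S_n=S_{0,n}$. In this section we only make the following assumption.

\medskip
\noindent\underline{\it Hypothesis {\bf AM}}: {\it $A_1$ belongs a.s.\ to an almost multiplicative semigroup, $S_n/n\to0$ a.s., and for every $y$ there is $m\geq 1$ with $\PP(S_m>y)>0$.}
\medskip

\noindent Thus, for $j\leq k\leq n$,
\begin{equation}\label{eq-add}
S_{j,k}+S_{k,n}-c_0\leq S_{j,n}\leq S_{j,k}+S_{k,n}.
\end{equation}
The ladder times are $\ell_0=0$ and $\ell_{j+1}=\inf\{n>\ell_j: S_{\ell_j,n}<-1\}$, and we write $\ell=\ell_1$. They are finite by Lemma \ref{lem-ren} below. The variables $D_j=-S_{\ell_{j-1},\ell_j}>1$ are i.i.d., and we put $\Sigma_j=D_1+\dots+D_j$. For $x\geq0$, let
\[
U(x)=\sum_{j\geq0}\PP(\Sigma_j\leq x),\qquad W(x)=\sum_{n\geq0}\PP(n<\ell,\ S_n\leq x).
\]
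Both functions are non decreasing and at least $1$. We also write $W(\cdot)$ for the measure $\sum_n\PP(n<\ell,\ S_n\in\cdot)$ on $[-1,\infty)$. Finally, set
\begin{equation}\label{eq-var}
\xi=\ln\|A_1\|,\qquad \eta=\ln^+|B_1|,\qquad \delta=(\eta-\xi)^+,\qquad\theta=\eta\wedge\delta ,
\end{equation}
and let $\xi_k,\eta_k,\delta_k,\theta_k$ be the same functions of $g_k$.

\begin{criterion}\label{crit}
If {\bf AM} holds and $\EE\big(W(\delta)\,U(\theta)\big)<\infty$, then there is a constant $K$ such that, almost surely, $\liminf_n|X_n^x|\leq K$ for all $x\in\RR^d$.
\end{criterion}

The next lemma contains all that we use about $U$ and $W$. Its last item replaces the Wiener--Hopf factorisation and leads to the exponent $2/3$.

\begin{lemma}\label{lem-ren}
Assume {\bf AM}.
\begin{enumerate}
\item[(i)] $\ell<\infty$ a.s.
\item[(ii)] $\sup_yW([y,y+1])<\infty$. For $F\in\{U,W\}$, $x,y\geq0$ and $t\geq1$,
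\[
F(x)\leq C(1+x),\qquad F(tx)\leq CtF(x),\qquad F(x+y)\leq C\big(F(x)+F(y)\big).
\]
\item[(iii)] $W(x)\,U(x)\,\PP(\xi>x/2)\leq C$ for all $x\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\PP(\ell=\infty)>0$, and choose $m$ with $\PP(S_m>2+2c_0)>0$. The event
\[
\{S_{k,k+m}>2+2c_0\ \text{ and }\ S_{k+m,n}\geq-1\text{ for all }n\geq k+m\}
\]
has positive probability, and it implies $S_{k,n}\geq1+c_0$ for all $n\geq k+m$. By the ergodic theorem, it occurs a.s.\ along a sequence $k_1<k_2<\cdots$ of multiples of $m$ of positive density. By (\ref{eq-add}) we get $S_{k_1,k_{i+1}}\geq i$, which contradicts $S_n/n\to0$.

(ii) Let $\check S_{k,n}=\ln\|A_{k+1}\cdots A_n\|$, which also satisfies (\ref{eq-add}). Call $n\geq j$ a \emph{record from $j$} if $\check S_{k,n}\geq-1$ for all $j\leq k\leq n$. Reversing the order of $A_1,\dots,A_n$ in the $n$-th term of the series gives, for any interval $\mathcal I$,
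\[
W(\mathcal I)=\EE\,\#\mathcal N(\mathcal I),\qquad \mathcal N(\mathcal I):=\{n\geq 0: n\text{ is a record from }0,\ \check S_{0,n}\in\mathcal I\}.
\]

Take first $\mathcal I=[-1,x]$, and choose $m$ with $\varepsilon:=\PP(S_m>x+2+2c_0)>0$. If $j\in\mathcal N(\mathcal I)$ and $\check S_{j,j+m}>x+2+2c_0$, then every record $n\geq j+m$ from $0$ satisfies
\[
\check S_{0,n}\geq\check S_{0,j}+\check S_{j,j+m}+\check S_{j+m,n}-2c_0>x .
\]
The successive elements of $\mathcal N(\mathcal I)$ are stopping times. Hence $\PP(\#\mathcal N(\mathcal I)>km)\leq(1-\varepsilon)^k$, and $W(x)<\infty$.

Next let $\mathcal I$ be any interval of length $x$, and let $j$ be the first element of $\mathcal N(\mathcal I)$, if there is one. Each $n\in\mathcal N(\mathcal I)$ is a record from $j$ with $\check S_{j,n}\leq x+c_0$. The strong Markov property gives $W(\mathcal I)\leq W(x+c_0)$. This proves the first claim, and therefore $W(x)\leq C(1+x)$ and $W(x+c_0)\leq CW(x)$. For $x\geq1$, cover $[-1,tx]$ by at most $t+2$ intervals of length $x$ to get $W(tx)\leq CtW(x)$. For $x\leq1$, this bound follows from $W(t)\leq Ct$.

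The renewal function $U$ is subadditive and $U(x)\leq1+x$, so it satisfies the same bounds. The third inequality follows from the second with $t=2$.

(iii) For $0<\lambda<1$, let $h(x)=\sum_{n\geq0}\lambda^n\,\PP(\min_{i\leq n}S_i\geq-x)$. Fix $x\geq1$, and set $x'=(1+c_0)x+1$ and $y=x+x'+1+2c_0$.

For $n<\ell_{j+1}$, (\ref{eq-add}) gives $S_n\geq-\Sigma_j-c_0j-1\geq-(1+c_0)\Sigma_j-1$. Splitting time at the ladder times, we obtain
\begin{equation}\label{eq-h1}
h(x')\geq h(1)\sum_{j\geq0}\EE\big(\lambda^{\ell_j};\ \Sigma_j\leq x\big).
\end{equation}

Call $n$ a \emph{jump time} if $n<\ell$, $S_n\leq x$ and $\xi_{n+1}>y$. Attach to it the interval of those $k\geq n+1$ for which $\min_{n+1\leq i\leq k}S_{n+1,i}\geq-x'$. On this interval, $S_k>-1+y-x'-2c_0=x$. So the interval ends before $\ell$ and contains no jump time. The intervals attached to distinct jump times are therefore disjoint, and
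\begin{equation}\label{eq-h2}
h(1)\geq h(x')\,\PP(\xi>y)\sum_{n\geq0}\lambda^{n+1}\,\PP(n<\ell,\ S_n\leq x).
\end{equation}
Combine (\ref{eq-h1}) and (\ref{eq-h2}), divide by $h(1)\in[1,\infty)$ and let $\lambda\uparrow1$. Since $y\leq(4+3c_0)x$, we get
\[
W(x)\,U(x)\,\PP\big(\xi>(4+3c_0)x\big)\leq1\qquad(x\geq1).
\]
Apply this at the point $x/(8+6c_0)$ and use (ii) to obtain the claim for large $x$. It is trivial for bounded $x$.
\end{proof}

\begin{proof}[Proof of Criterion \ref{crit}]
Let $Q_j=\sum_{\ell_{j-1}<k\leq\ell_j}e^{S_{k,\ell_j}}|B_k|$. The pairs $(D_j,Q_j)$ are i.i.d., and $|X^x_{\ell_j}|\leq e^{-D_j}|X^x_{\ell_{j-1}}|+Q_j$. In the spirit of the test of Goldie and Maller \cite{GM} for perpetuities, consider
\[
\Phi(z)=\sum_{j\geq0}\EE\big(1\wedge ze^{-\Sigma_j}\big),\qquad z\geq0 .
\]
This function is non decreasing and subadditive. Since $D_j>1$, we have $\Phi(z)\leq2z$, and $\Phi(e^t)\leq U(t)+2\leq3U(t)$ for $t\geq0$.

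Let $1\leq k\leq\ell$. Since $S_\ell\leq S_k$ and $S_\ell<0$, (\ref{eq-add}) gives $S_{k,\ell}\leq c_0$ and $S_{k,\ell}\leq2c_0-S_{k-1}-\xi_k$. As $S_{k-1}\geq-1$, it follows that
\[
e^{S_{k,\ell}}|B_k|\leq C\exp\big(\theta_k\wedge(\delta_k-S_{k-1})\big).
\]
The letter $g_k$ is independent of $S_{k-1}$ and of $\{k-1<\ell\}$. Hence
\[
\EE\,\Phi(Q_1)\leq C\,\EE\int\Phi\big(e^{\theta\wedge(\delta-s)}\big)W({\rm d}s)
\leq C\,\EE\Big(U(\theta)W(\delta)+\int_{s>\delta}e^{\delta-s}\,W({\rm d}s)\Big).
\]
The last integral is bounded by Lemma \ref{lem-ren}(ii). So $\sum_j\EE(1\wedge e^{-\Sigma_j}Q_{j+1})=\EE\,\Phi(Q_1)$ is finite, and $\sum_je^{-\Sigma_j}Q_{j+1}<\infty$ a.s.

Extend $(D_j,Q_j)$ to an i.i.d.\ sequence indexed by $\mathbb Z$. Then $Z_j=\sum_{i\leq j}e^{-(D_{i+1}+\dots+D_j)}Q_i$ is a finite stationary ergodic sequence, and $|X^x_{\ell_j}|\leq e^{-j}|x|+Z_j$ for all $x$. Any $K$ with $\PP(Z_0\leq K)>0$ is suitable.
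\end{proof}

\section{Application to five classes of matrix semigroups}\label{sec-appl}

\subsection{Hypotheses}\label{sec-hyp}

A semigroup is \emph{strongly irreducible} if it maps no finite union of proper subspaces, other than $\{0\}$, into itself. A probability $\nu$ on the projective space is \emph{invariant} if, when the direction of $V_0$ has law $\nu$, the vector $A_1V_0$ is a.s.\ non zero and its direction has law $\nu$.

\medskip
\noindent\underline{Case {\bf S}}: $A_1$ is a.s.\ a positive multiple of an orthogonal matrix.

\smallskip
\noindent\underline{Case {\bf I}}: $A_1$ is a.s.\ invertible and $T$ is strongly irreducible. The transposed semigroup $T^\top$ is then strongly irreducible too. Proximality is not assumed.

\smallskip
\noindent\underline{Case {\bf Rk1}}: $A_1$ has a.s.\ rank 1. In the critical case $A_2A_1\neq0$ a.s., so the law $\nu$ of the image of $A_1$ is invariant.

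\smallskip
\noindent\underline{Case {\bf Nn}}: $A_1$ has a.s.\ non negative entries and no zero column, and $T$ contains a matrix with positive entries. We fix an invariant $\nu$ carried by the compact set of non negative directions, on which the action is continuous. If $v(A)$ denotes the smallest column sum of $A$, then $R\leq\ln^-v(A_1)+C$.

\smallskip
\noindent\underline{Case {\bf Ir}}: $T$ and $T^\top$ are strongly irreducible, and there is an invariant $\nu$, which we fix.

\begin{remark}[non degeneracy]\label{rem-nd}
Outside case {\bf Rk1}, $\mu$ is non degenerate if and only if $T$ is unbounded. This is clear in case {\bf S}. In case {\bf Nn}, note that ${\rm tr}(PM)\geq c\|M\|$ for $M\in T$ and a fixed positive $P\in T$. For irreducible semigroups, it is proved in \cite[Section 3]{PV} that the spectral radius is bounded only if the norm is.

If $T$ is bounded and $\gamma_{\bar\mu}=0$, no element of the closure of $T$ has spectral radius $<1$, since such an element would force $\gamma_{\bar\mu}<0$. By \cite[Section 4]{PV}, the invertible elements of an irreducible closed semigroup with constant spectral radius $1$ are orthogonal in a common basis. So the degenerate critical laws of case {\bf I} are carried by isometries.

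Each list of hypotheses in \cite{ABP} gives a central limit theorem with positive variance, so that $T$ is unbounded. In case {\bf Rk1}, the same limit theorem holds for the logarithm of the spectral radius $|{\rm tr}\,A_{n,1}|$. The laws considered in \cite{ABP} are thus non degenerate.
\end{remark}

{\bf In the rest of this section, $\mu$ is critical, non degenerate, and belongs to one of the five cases.}

\subsection{On the gluing property}

We show that any matrix of $T$ is sent, with high probability, into an almost multiplicative semigroup when it is placed between two suitable random words.

A set of letters $(A,B)$ is \emph{tame} if $|\ln\|A\||$, $|B|$ and, in case {\bf I}, $\|A^{-1}\|$ are bounded on it. A random word is \emph{admissible} if it has a deterministic length $n\geq1$, its letters lie in a fixed tame set, and its law has a bounded density with respect to $\mu^{\otimes n}$.

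\begin{prop}\label{prop-glue}
There exist an almost multiplicative semigroup $\Gamma$, independent admissible words $\ba,\bb$, a matrix $M_0\in T$ with spectral radius $>1$ and $c>0$ such that
\begin{align}
\PP\big(A(\bb)MA(\ba)\in\Gamma\big)&\geq19/20&&\text{for all }M\in T\cup\{I\},\label{G1}\\
\PP\big(\|A(\bb)M_0^nA(\ba)\|\geq c\|M_0^n\|\big)&\geq1/2&&\text{for all }n\geq1.\label{G2}
\end{align}
\end{prop}

\begin{proof}
Fix $M_0\in T$ with spectral radius $>1$. If $M$ is a product of $n$ elements of the support of $\bar\mu$, then conditioning $\mu^{\otimes n}$ gives admissible words of length $n$ whose linear part is as close to $M$ as we wish. We say that they are \emph{drawn near $M$}.

\smallskip
$\bullet$ \underline{Case {\bf S}}. Take $\Gamma=\RR\, O(d)$ and any admissible words.

\smallskip
$\bullet$ \underline{Case {\bf Nn}}. Draw $\ba$ and $\bb$ near a positive element of $T$, and take $\Gamma=\mathcal P_K$ with $K$ large.

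\smallskip
$\bullet$ \underline{Case {\bf Rk1}}. Write $M_0=w_0f_0^\top$, so that $|\langle f_0,w_0\rangle|>1$. Choose compact neighbourhoods $O$ of $w_0$ and $O'$ of $f_0$ such that $|\langle f,w\rangle|\geq1$ for $w\in O$, $f\in O'$. Then $\Gamma=\{t\,wf^\top:t\in\RR,\ w\in O,\ f\in O'\}$ is almost multiplicative, and $\Gamma M\Gamma\subset\Gamma$ for every matrix $M$. Draw $\ba$ and $\bb$ near $M_0$. Their linear parts and $M_0$ lie in $\Gamma$, which gives (\ref{G1}) and (\ref{G2}).

\smallskip
$\bullet$ \underline{Cases {\bf I} and {\bf Ir}}. We use an exterior power, as in \cite{BQ}, and a finite family in general position, as in \cite{AMS}. Let $\overline T$ be the closure of $\RR(T\cup\{I\})$. It is a semigroup. Let $k$ be the least rank of its non zero elements, and write $M^\wedge=\bigwedge^kM$. By compactness,
\begin{equation}\label{eq-wedge}
c\|M\|^k\leq\|M^\wedge\|\leq\|M\|^k\qquad(M\in\overline T).
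\end{equation}

If $v\neq0$, then $Tv$ lies in no finite union of proper subspaces. Otherwise there would be a smallest such union $L$ containing $Tv\cup\{v\}$. For $M\in T$ the set $L\cap M^{-1}(L)$ would be another one, so $L$ would be invariant. The same holds for $T^\top$.

Take $\pi_0\in\overline T$ of rank $k$, and $G\in T$ with $\pi_0G\pi_0\neq0$. Then $(\pi_0G\pi_0)^\wedge\neq0$, so $(G\pi_0)^\wedge$ has rank 1 and a non zero trace. Having a simple dominant eigenvalue is an open condition. Hence there are $H\in T$ and $\lambda\neq0$ such that $\lambda^{-n}(H^\wedge)^n$ converges to a rank 1 projector $\Pi$. Let $\pi\in\overline T$ be a limit point of $H^n/\|H^n\|$. By (\ref{eq-wedge}), $\pi^\wedge$ is a non zero multiple of $\Pi$.

All rank 1 projectors are conjugate, so there is a basis of $\bigwedge^k\RR^d$ in which the entries of $\Pi$ are equal and positive. In this basis, set
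\[
\Gamma=\{M\in\overline T:\ M^\wedge\in\mathcal P_2\ \text{ or }\ -M^\wedge\in\mathcal P_2\}.
\]
By (\ref{eq-wedge}), this semigroup is almost multiplicative.

Fix non zero vectors $v\in{\rm Im}\,\pi$ and $f\in{\rm Im}\,\pi^\top$, and let $N=40d$. By induction we find $G_1,\dots,G_N\in T$ such that any $d$ of the vectors $G_iv$ are linearly independent. Likewise we find $G_1',\dots,G_N'\in T$ such that any $d$ of the $(G_j')^\top f$ are. Write these matrices and $H$ as products of elements of the support. By extracting from longer lists, we may assume that the lengths of the $G_i$ are congruent modulo the length of $H$, and similarly for the $G_j'$.

Let $M\in\overline T\setminus\{0\}$. We have $MG_iv=0$ for fewer than $d$ indices $i$. For each other $i$, we have $\langle f,G_j'MG_iv\rangle=0$ for fewer than $d$ indices $j$. So, except for at most $2dN=N^2/20$ pairs $(i,j)$, the matrix $\pi G_j'MG_i\pi\in\overline T$ is non zero. Define $t_{ij}(M)\in\RR$ by
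\[
\Pi\,(G_j'MG_i)^\wedge\,\Pi=t_{ij}(M)\,\Pi .
\]
By (\ref{eq-wedge}), $t_{ij}(M)\neq0$ for all these pairs. Thus the $(2dN+1)$-th smallest of the numbers $|t_{ij}(M)|$ is a positive continuous function on the compact set $\{M\in\overline T:\|M\|=1\}$. Consequently there is $c_1>0$ such that, for each $M\in\overline T$, we have $|t_{ij}(M)|\geq c_1\|M\|^k$ except for at most $N^2/20$ pairs.

Choose large integers $n_i$ and $n_j'$ such that the products $G_iH^{n_i}$ have a common length, and so do the $H^{n_j'}G_j'$. Pick $i$ and $j$ independently and uniformly, draw $\ba$ near $G_iH^{n_i}$, and draw $\bb$ near $H^{n_j'}G_j'$. Given $\varepsilon>0$, this can be done so that, for all $M\in\overline T$,
\[
\big\|\lambda^{-n_i-n_j'}\big(A(\bb)MA(\ba)\big)^\wedge-t_{ij}(M)\,\Pi\big\|\leq\varepsilon\|M\|^k .
\]
For $\varepsilon$ small enough, (\ref{G1}) and (\ref{G2}) follow.
\end{proof}

\subsection{On the moments of the blocks}

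The following statement is deduced from Proposition \ref{prop-glue} in Section \ref{sec-app}.

\begin{prop}\label{prop-blocks}
On an enlarged probability space, there are a.s.\ finite random integers $0\leq t_0<t_1<\cdots$ such that the \emph{blocks} $\bw_j=(g_n)_{t_{j-1}<n\leq t_j}$, $j\geq1$, are i.i.d.\ and the sequence $(A(\bw_j),B(\bw_j))_{j\geq1}$ satisfies {\bf AM}. Write $\bw_1=(\hat g_1,\dots,\hat g_m)$ and $\hat g_i=(\hat A_i,\hat B_i)$. There is a random set $J\subset\{1,\dots,m\}$ with the following properties.
\begin{enumerate}
\item[(i)] The length $m$ has moments of all orders, and the $\hat g_i$, $i\notin J$, lie in a fixed tame set.
\item[(ii)] For all integers $k,l\geq1$ and every Borel function $F\geq0$,
\[
\EE\Big(m^l\sum_{i_1,\dots,i_k\in J\ \rm distinct}F(\hat g_{i_1},\dots,\hat g_{i_k})\Big)\leq C_{k,l}\ \EE F(g_1,\dots,g_k).
\]
\item[(iii)] In case {\bf I}, $\PP(\ln\|A_1\|\geq x)\leq C\,\PP(\ln\|A(\bw_1)\|>x/2)$ for all large $x$.
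\end{enumerate}
\end{prop}

By convexity, (ii) shows that for $1\leq t<\infty$, $f\geq 0$ and $l\geq0$,
\begin{equation}\label{eq-transfer}
f(g_1)\in L^t\quad\Longrightarrow\quad m^l\sum_{i\in J}f(\hat g_i)\in L^t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}, $2\Rightarrow1$]
We apply Criterion \ref{crit} to the blocks. Its conclusion holds for all starting points simultaneously, hence for $X_{t_0}^x$, and so it implies the recurrence of $(X_n^x)$. From now on $U$, $W$ and the variables (\ref{eq-var}) refer to the blocks. We must show that $W(\delta)U(\theta)$ is integrable. We use Lemma \ref{lem-ren}(ii) without further mention.

Let $\hat s_i=\ln\|\hat A_i\|$ and, for a large constant $C_0\geq1$,
\[
P=\sum_{i\in J}\hat s_i^+,\qquad N=\sum_{i\in J}\hat s_i^-,\qquad\beta=C_0m+\sum_{i\in J}\ln^+|\hat B_i| .
\]
Since $|B(\bw_1)|\leq m\max_i|\hat B_i|\prod_i\max(1,\|\hat A_i\|)$, we have
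\begin{equation}\label{eq-eta}
\eta\leq Cm+\sum_{i\in J}\ln^+|\hat B_i|+P\leq\beta+P .
\end{equation}

\smallskip
$\bullet$ \underline{Cases {\bf Rk1}, {\bf Nn} and {\bf Ir}}. Let $t=\min(p,q)\in[2,\infty)$. Lowering $r$, we may assume $1/t+1/r=1$. By (\ref{eq-transfer}) and (\ref{eq-eta}), $\EE(m(1+\eta)^t)<\infty$. Since $W(\delta)U(\theta)\leq C(1+\eta+\xi^-)(1+\eta)$, it remains to bound $\EE((1+\eta)\xi^-)$.

Let $V_n=A_{n,1}V_0/|A_{n,1}V_0|$. The sequence $R_n=\ln^-|A_nV_{n-1}|$ is stationary and belongs to $L^r$. We have $\ln^-\|A(\bw_j)\|\leq\sum_{t_{j-1}<n\leq t_j}R_n$. By convexity,
\[
\frac1k\sum_{j=1}^k\frac{(\ln^-\|A(\bw_j)\|)^r}{(t_j-t_{j-1})^{r-1}}\leq\frac1k\sum_{n=1}^{t_k}R_n^r .
\]
The right side is a.s.\ bounded, by Birkhoff's theorem and because $t_k/k\to\EE m$. The left side is an average of i.i.d.\ non negative variables. Hence $\EE((\xi^-)^rm^{1-r})<\infty$, and H\"older's inequality gives
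\[
\EE\big((1+\eta)\xi^-\big)\leq\EE\big(m(1+\eta)^t\big)^{1/t}\ \EE\big((\xi^-)^rm^{1-r}\big)^{1/r}<\infty .
\]

\smallskip
$\bullet$ \underline{Cases {\bf S} and {\bf I}: reduction}. Set $s_i=\ln\|A_i\|$ and $\kappa_i=\ln(\|A_i\|\,\|A_i^{-1}\|)$, and define $\hat\kappa_i$ in the same way from $\hat A_i$. Note that $s_1\in L^1$, since $\EE s_1\geq\gamma_{\bar\mu}=0$, and that $\kappa_1\in L^{p\wedge r}$.

Let $K$ be the second largest of the $\hat\kappa_i$, $i\in J$, with $K=0$ if $\#J\leq1$. For any index $i_0$,
\[
\xi\geq\hat s_{i_0}-\sum_{i\neq i_0}\ln\|\hat A_i^{-1}\|=\sum_{i=1}^m\hat s_i-\sum_{i\neq i_0}\hat\kappa_i .
\]
If $J\neq\emptyset$, take $i_0\in J$ with the largest $\hat\kappa_{i_0}$. In any case we get $\xi\geq P-N-mK-Cm$. With (\ref{eq-eta}) and $C_0$ large enough, this gives $\delta\leq\beta+N+mK$.

Let $s^*=\max_{i\in J}\hat s_i^+$, with $s^*=0$ if $J=\emptyset$. If $mK\leq\beta+N$, then $\delta\leq2(\beta+N)$ and $\theta\leq2(\beta+P\wedge N)$. Otherwise, $\delta\leq2mK$ and $\theta\leq\beta+2m(s^*\wedge K)$. In both situations,
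\begin{equation}\label{eq-split}
W(\delta)U(\theta)\leq C\big(\beta^2+\beta N+PN\big)+C\beta mK+Cm^2\,W(K)\,U(s^*\wedge K).
\end{equation}

The first three terms are integrable. Indeed, $\beta\in L^2$ because $q\geq2$. If $q<\infty$, then $\beta\in L^q$ and $N\in L^{q/(q-1)}$ by (\ref{eq-transfer}), because $s_1^-\leq R$. If $q=\infty$, then $\beta N\leq CmN\in L^1$. Finally, $PN=\sum_{i\neq j}\hat s_i^+\hat s_j^-$ has expectation at most $C\,\EE s_1^+\,\EE s_1^-$ by Proposition \ref{prop-blocks}(ii). This settles case {\bf S}, where $K=0$.

\smallskip
$\bullet$ \underline{Case {\bf I} with $r\geq1$}. Here $\kappa_1\in L^1$. Since $K^2\leq\sum_{i\neq j\in J}\hat\kappa_i\hat\kappa_j$, Proposition \ref{prop-blocks}(ii) gives $mK\in L^2$. So the last two terms of (\ref{eq-split}) are integrable.

\smallskip
$\bullet$ \underline{Case {\bf I} with $r<1$}. Now $q=\infty$, $r>1/2$ and $\kappa_1\in L^r$. The variable $Y=\kappa_1\wedge\kappa_2\leq\sqrt{\kappa_1\kappa_2}$ is integrable. Hence so is $\beta mK\leq Cm^2\sum_{i\neq j\in J}\hat\kappa_i\wedge\hat\kappa_j$. The last term of (\ref{eq-split}) is at most
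\[
Cm^2\Big(1+\sum_{i,j,k\in J,\ i\neq j}W(\hat\kappa_i\wedge\hat\kappa_j)\ U(\hat s_k^+\wedge\hat\kappa_i\wedge\hat\kappa_j)\Big).
\]
By Proposition \ref{prop-blocks}(ii), the triples with $k\notin\{i,j\}$ contribute at most $C\,\EE(1+Y)\,\EE(1+s_1^+)$ to the expectation. The other triples contribute at most a constant times
\[
\mathcal E:=\EE\big(W(Y)\,U(s_1^+\wedge Y)\big).
\]

Suppose that $p\geq2$, so that $\frac1p+\frac{1-r}r\leq1$. Since $Y\leq\kappa_1^{1-r}\kappa_2^r$, independence and H\"older's inequality give
\[
\mathcal E\leq C\,\EE\big((1+s_1^+)(1+\kappa_1^{1-r})\big)\ \EE(1+\kappa_2^r)<\infty .
\]

Suppose that $p<2$, so that $r\geq2/3$. Let $F(y)=\PP(\kappa_1\geq y)$ and $G(x)=\PP(s_1\geq x)$. By Lemma \ref{lem-ren}(ii), (iii) and Proposition \ref{prop-blocks}(iii),
\[
W(x)U(x)\leq C\min\big(x^2,1/G(x)\big)\qquad(x\geq1).
\]
The event $\{s_1^+\wedge Y<1\}$ contributes at most $C\,\EE(1+Y)$ to $\mathcal E$. Let $1\leq x\leq y$ be powers of $2$. The event $\{x\leq s_1^+\wedge Y<2x,\ y\leq Y<2y\}$ has probability at most $\min(G(x),F(y))\,F(y)$. Its contribution is therefore at most
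\[
C\,\frac yx\,W(x)U(x)\min\big(G(x),F(y)\big)F(y)\leq C\,yF(y)\min\Big(xF(y),\frac1x\Big).
\]
The sum of the last minimum over all powers of two $x$ is at most $C\sqrt{F(y)}$. Summing over $y=2^n$, we get
\[
\mathcal E\leq C+C\sum_{n\geq0}2^nF(2^n)^{3/2}\leq C+C\Big(\sum_{n\geq0}2^{2n/3}F(2^n)\Big)^{3/2},
\]
which is finite because $\kappa_1\in L^{2/3}$.
\end{proof}

\section{On the optimality of the moment conditions}\label{sec-opt}

\subsection{A family of non negative models}

Let $\one=(1,\dots,1)^\top$ and $\Delta(s,t)={\rm diag}(s,t,\dots,t)$. All our examples have the form
\[
A_n=e^{u_n-\gamma}D_nP_nD_n',\qquad B_n=e^{v_n}\one .
\]
Here $\gamma$ is a constant and the $\omega_n=(u_n,v_n,D_n,D_n',P_n)$, $n\geq0$, are i.i.d. The matrices $D_n,D_n'$ are diagonal, non negative and of norm $1$, and $D_n'D_{n-1}\neq0$. The matrix $P_n$ is independent of the other four components. It is the product of a scalar, uniform on $[1,2]$, and of an independent matrix, which is
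\begin{itemize}
\item the identity in case {\bf S} (this choice is only used with $D=D'=I$);
\item uniform in a small closed ball of positive invertible matrices in case {\bf I};
\item equal to $xy^\top$, with $x,y$ independent and uniform in $[1,2]^d$, in cases {\bf Rk1}, {\bf Nn} and {\bf Ir}.
\end{itemize}
In every example, the support of $(u,D,D')$ contains $(0,I,I)$. For the last two choices, $T$ thus contains positive matrices, and the orbits of non zero vectors under $T$ and $T^\top$ have non empty interior. So $\mu$ belongs to the announced cases, provided that $D,D'$ are invertible in case {\bf I} and that $D'$ is invertible in the last three cases. This will always be so.

Put $E_i=D_i'D_{i-1}/\|D_i'D_{i-1}\|$ and
\[
z_i=u_i+\ln\|D_i'D_{i-1}\|,\qquad\Lambda_{k,n}=\ln\langle\one,P_nE_n\cdots P_{k+1}E_{k+1}\one\rangle .
\]
The variable $\Lambda_{k,n}$ is a function of $\omega_k,\dots,\omega_n$ which varies by at most $C$ when one of them is changed. Moreover $|\Lambda_{j,n}-\Lambda_{j,k}-\Lambda_{k,n}|\leq C$. Both facts are obvious in case {\bf S}. In the other cases they hold because $PEP'$, $PE\one$ and $\one^\top EP$ have entries in $[c,C]$, for all possible values $P,P'$ of $P_n$ and all non negative diagonal $E$ of norm $1$. For the same reason,
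\begin{equation}\label{eq-model}
\ln\langle\one,A_{n,k}\one\rangle=u_k+\sum_{i=k+1}^n(z_i-\gamma)+\Lambda_{k,n}+O(1).
\end{equation}
By almost additivity, there is $\gamma_0$ with $|\EE\Lambda_{0,n}-n\gamma_0|\leq C$. The variables $u_1$ and $z_1$ will be integrable, and we choose $\gamma=\EE z_1+\gamma_0$. Then $\mu$ is critical by (\ref{eq-model}). If we raise to $2$ the scalar factor of each $P_i$ in $A_{n,1}$, we get a.s.\ an exponentially growing sequence in $T$. Our models belong to case {\bf S} or to case {\bf Nn}, so they are non degenerate by Remark \ref{rem-nd}.

In each example there is a variable $H\geq0$ such that either $D=D'=I$ and $v=H$, or $u=H$ and $v=0$. We have $X_n^0\geq A_{n,k+1}B_k$ and $X_n^0\geq A_{n,k}B_{k-1}$ entrywise. In both situations we deduce that, for $2\leq k\leq n$,
\begin{equation}\label{eq-low}
\ln|X_n^0|\geq H_k+G_{k,n}-C,\qquad G_{k,n}:=\sum_{i=k+1}^n(z_i-\EE z_i)+\Lambda_{k,n}-\EE\Lambda_{k,n}.
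\end{equation}

We shall use McDiarmid's inequality \cite{McD}: if a function $f$ of $N$ independent variables varies by at most $\sigma$ when one variable is changed, then $\PP(f\leq\EE f-t)\leq\exp(-2t^2/(N\sigma^2))$ for $t>0$.

\subsection{Five transient examples}

\noindent\underline{Example 1} (large translations). Let $0<a<2$. Take $D=D'=I$, $u=0$ and $v=H$, where $\PP(H>t)=t^{-a}$ for $t\geq1$. Fix $h\in(1/2,1/a)$. For large $n$,
\[
\PP\Big(\max_{2\leq k\leq n}H_k\leq2n^h\Big)\leq e^{-cn^{1-ah}},\qquad
\PP\Big(\min_{2\leq k\leq n}G_{k,n}\leq-n^h\Big)\leq ne^{-cn^{2h-1}} .
\]
By (\ref{eq-low}) and the Borel--Cantelli lemma, $|X_n^0|\to\infty$ a.s.

\medskip
\noindent\underline{Examples 2, 3 and 4} (rare strong contractions). In these examples the centring is due to rare contractions, each of which leaves the chain far from the origin.

Let $n_j=2^{j!}$, $a>1/2$ and $h>0$. Let $L$ take the value $n_j$ with probability $n_j^{-a}$ for $j\geq3$, and the value $0$ otherwise. Put $H=L^h$, and let $\chi$ be an independent uniform variable on $\{0,1\}$. The first four columns of the table define the models.
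\[
\begin{array}{c|cccc|cc}
&u&v&D&D'&\lambda_i&b\\\hline
\text{Example 2}&-L&H&I&I&L_i&a\\
\text{Example 3}&H&0&\Delta(1,e^{-L})&\Delta(e^{-L},1)&L_i\wedge L_{i-1}&2a\\
\text{Example 4}&H&0&\Delta(1,\chi)&\Delta(e^{-L},1)&(1-\chi_{i-1})L_i&a
\end{array}
\]
With the notation of the last two columns, $z_i=u_i^+-\lambda_i$. Moreover $\lambda_i\leq L_i$, the variable $\lambda_i$ takes only the values $0$ and $n_j$, and $cn_j^{-b}\leq\PP(\lambda_i=n_j)\leq Cn_j^{-b}$.

\begin{lemma}\label{lem-trans}
In Examples 2, 3 and 4, if $0<b-1<h<1+a-b$, then $|X_n^0|\to\infty$ a.s.
\end{lemma}

\begin{proof}
We have $b>1$ and $h<\min(a,1)$, so $u_1$ and $z_1$ are integrable. Set
\[
z_i^{(j)}=u_i^+\,\ind\{L_i<n_j\}-\lambda_i\,\ind\{\lambda_i<n_j\}.
\]
Then $|z_i^{(j)}|\leq n_{j-1}=n_j^{1/j}$. Since $h-a<1-b$, for large $j$ we have
\[
\varepsilon_j:=\EE z_1^{(j)}-\EE z_1\geq cn_j^{1-b}-Cn_j^{h-a}\geq c'n_j^{1-b}.
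\]
Define the centred variable $G_{k,n}^{(j)}$ like $G_{k,n}$, with $z^{(j)}$ in place of $z$. If $\lambda_i<n_j$ for all $k<i\leq n$, then $z_i\geq z_i^{(j)}$ for these $i$, so that
\begin{equation}\label{eq-trunc}
G_{k,n}\geq G_{k,n}^{(j)}+(n-k)\varepsilon_j .
\end{equation}
For $N=n-k\geq1$, McDiarmid's inequality gives
\[
\PP\Big(G_{k,n}^{(j)}+N\varepsilon_j\leq-\tfrac12n_j^h\Big)\leq\exp\Big(-c\,\frac{(N\varepsilon_j+n_j^h/2)^2}{Nn_{j-1}^2}\Big)\leq\exp\big(-c\,n_j^{\,1-b+h-2/j}\big).
\]
For $N=0$ the event is empty. Since $1-b+h>0$, these bounds are summable over all large $j$ and all $k<n\leq n_{j+1}^{b+1}=n_j^{(j+1)(b+1)}$.

The variables $\lambda_{2i}$ are independent. So the probability that $\lambda_k<n_j$ for all $2\leq k\leq n_j^{b+1}$ is at most $e^{-cn_j}$. By the Borel--Cantelli lemma, a.s.\ none of the events just estimated occurs for large $j$.

For such $j$ and $n_j^{b+1}\leq n\leq n_{j+1}^{b+1}$, let $k\in[2,n]$ be the last index with $\lambda_k\geq n_j$. Then $H_k\geq n_j^h$, and (\ref{eq-low}) and (\ref{eq-trunc}) give $\ln|X_n^0|\geq\frac12n_j^h-C$.
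\end{proof}

\noindent\underline{Example 5} (large norms which seldom act). This example realises with rank 1 matrices and a constant $B_n$ a transience mechanism found in dimension one in \cite{AI}.

Let $1<a<2$ and $\PP(H>t)=(1+t)^{-a}$ for $t\geq0$. Let $\chi\in\{0,1\}$ be independent of $H$, with $\PP(\chi=1)=\varepsilon\in(0,1/2]$. Take $u=H$, $v=0$, $D=\Delta(1,\chi)$, $D'=\Delta(e^{-H},1)$, and the rank 1 choice $P=\tau xy^\top$, with $\tau$ uniform on $[1,2]$. Then
\[
A_n=e^{-\gamma}w_nf_n^\top,\qquad w=\Delta(1,\chi)x,\quad f=\tau\Delta(1,e^H)y .
\]
Criticality means that $\zeta_n:=\ln\langle f_n,w_{n-1}\rangle-\gamma$ is centred. Since $0\leq\ln\langle f_n,w_{n-1}\rangle-\chi_{n-1}H_n\leq\ln(8d)$, we have $0\leq\gamma\leq C$ and $|\zeta_n-\chi_{n-1}H_n|\leq C$. Here and below the constants do not depend on $\varepsilon$.

For $n\geq2$ we can write $X_n^0=e^{Y_n}w_n+\one$, and
\[
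e^{Y_{n+1}}=e^{Y_n+\zeta_{n+1}}+e^{-\gamma}\langle f_{n+1},\one\rangle .
\]
The pairs $(w_n,f_{n+1})$ are i.i.d. So $(Y_n)$ is a Markov chain, and $Y_{n+1}\geq\max(Y_n+\zeta_{n+1},H_{n+1}-\gamma)$.

Let $s$ be large. Since $\EE\zeta_1=0$ and $\zeta_1\geq-C$,
\[
\EE\frac1{s+\zeta_1}-\frac1s=\EE\frac{\zeta_1^2}{s^2(s+\zeta_1)}\leq\frac C{s^2}\,\EE\min\Big(\frac{\zeta_1^2}s,|\zeta_1|\Big)\leq Cs^{-3}+C\varepsilon s^{-1-a}.
\]
Given $Y_n=s$, the event $\{\chi_n=0,\ H_{n+1}>5s\}$ has probability at least $cs^{-a}$. On this event, $1/Y_{n+1}\leq1/(s+\zeta_{n+1})-1/(4s)$. Hence, for $\varepsilon$ small enough and $s$ larger than some $s_0$,
\[
\EE\big(1/Y_{n+1}\mid Y_n=s\big)\leq1/s+Cs^{-3}+(C\varepsilon-c)s^{-1-a}\leq1/s .
\]
By optional stopping, for $s>s_1\geq s_0$, the chain started at $s$ ever goes below $s_1$ with probability at most $s_1/s$. Since $H$ is unbounded, $\limsup Y_n=\infty$ a.s. It follows that $Y_n\to\infty$, and so $|X_n^0|\to\infty$ a.s.

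\begin{proof}[Proof of Theorem \ref{thm-main}, $1\Rightarrow2$]
If assertion 2 fails, we are in one of the following situations.
\begin{itemize}
\item \emph{Any case, $q<2$.} Use Example 1 with $q<a<2$. There $\|A_1\|$ and $R$ are bounded.
\item \emph{Any case, $2\leq q<\infty$ and $r<\frac q{q-1}$.} Use Example 2 with $\max(r,1)<a<\frac q{q-1}$ and $a-1<h<a/q$. There $\|A_1\|$ is bounded, $R\leq L+C$ and $\ln^+|B_1|\leq H+C$.
\item \emph{Case {\bf I}, $r<\min(\frac23,\frac p{2p-1})$.} Choose $\max(r,\frac12)<a<\min(\frac23,\frac p{2p-1})$. Then there is $h$ with $2a-1<h<\min(1-a,a/p)$. Use Example 3, where $B_1=\one$, $\ln^+\|A_1\|\leq H+C$ and $R\leq2L+C$.
\item \emph{Cases {\bf Rk1}, {\bf Nn}, {\bf Ir}, $p\geq2$ and $r<\frac p{p-1}$.} Use Example 4 with $\max(r,1)<a<\frac p{p-1}$ and $a-1<h<a/p$. There $B_1=\one$, $\ln^+\|A_1\|\leq H+C$ and $R\leq L+C$.
\item \emph{Cases {\bf Rk1}, {\bf Nn}, {\bf Ir}, $p<2$.} Use Example 5 with $p<a<2$. There $B_1=\one$, $\ln^+\|A_1\|\leq H+C$ and $R$ is bounded.
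\end{itemize}
In Examples 1 and 5, $H$ has all moments of order $<a$. In Examples 2, 3 and 4, $L$ has all moments of order $<a$, $H$ has all moments of order $<a/h$, and Lemma \ref{lem-trans} applies. So in each situation $\mu$ has the required moments and $|X_n^0|\to\infty$ a.s.
\end{proof}

\begin{remark}[on the list {\bf Nn} of \cite{ABP}]
As printed, this list controls $\|A_1\|$ and $\|A_1\|/v(A_1)$ from above, but does not control $\|A_1\|$ from below. The fluctuation theorem of \cite{Pham}, on which that case rests, also assumes an exponential moment for $\ln^-v(A_1)$. We read the list with this assumption, and it is then covered by Theorem \ref{thm-main}. Example 2, with $q=3$ and $r=1$, shows that some assumption of this kind is needed.
\end{remark}

\section{Appendix: construction of the blocks}\label{sec-app}

We prove Proposition \ref{prop-blocks}. The idea of going back to an earlier random word after a failed alignment is that of \cite{Go}. The use of extra randomness to make the outcomes independent of the other letters follows \cite{Pe1,Pe2}. Let $\Gamma,\ba,\bb,M_0$ be given by Proposition \ref{prop-glue}. A word is \emph{good} if its linear part belongs to $\Gamma$.

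\medskip
\noindent\underline{Step 1: cells}. Let $N$ be the length of $\bb\ba$ and $\sigma$ its law, so that $\sigma\leq C_1\mu^{\otimes N}$ for some $C_1\geq1$. With $\alpha=1/(2C_1)$, write
\[
\mu^{\otimes N}=\alpha\sigma+(1-\alpha)\rho,\qquad\text{so that}\quad\tfrac12\mu^{\otimes N}\leq\rho\leq2\mu^{\otimes N}.
\]
We may generate $(g_n)$ by independent groups of $N$ letters, each group being drawn from $\sigma$ with probability $\alpha$ and from $\rho$ otherwise. Cut each $\sigma$-group between its two parts $\bb$ and $\ba$. After a finite initial word, $(g_n)$ is then the concatenation of i.i.d.\ \emph{cells} $\bc_n=\ba_n\bv_n\bb_n$, $n\geq1$. The three parts of a cell are independent, and $\bv_n$ consists of a geometric number, possibly zero, of independent $\rho$-groups.

\medskip
\noindent\underline{Step 2: tests}. Let $u_1,u_2,\dots$ be independent uniform variables on $[0,1]$, independent of the cells. We perform tests with outcomes $\zeta_n\in\{0,1\}$, and we maintain a set of \emph{free} indices, which is initially empty. Put $\zeta_0=1$. The $n$-th test is as follows.
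\begin{itemize}
\item If $\zeta_{n-1}=1$, the tested word is $\bc_n$. Let $\varpi_n$ be the probability that it is good, given $\bv_n$. If the test succeeds, $n$ becomes free.
\item If $\zeta_{n-1}=0$ and no index is free, the procedure \emph{aborts}. Otherwise, the largest free index $i$ ceases to be free, and the tested word is $\bc_i\cdots\bc_n$. Let $\varpi_n$ be the probability that this word is good when $\bv_i,\bc_{i+1},\dots,\bc_{n-1},\bv_n$ are frozen and $\ba_i,\bb_i,\ba_n,\bb_n$ are resampled conditionally on $\bc_i$ being good.
\end{itemize}
By (\ref{G1}), $\varpi_n\geq19/20$ in the first situation. In the second one, apply (\ref{G1}) to the word lying between $\ba_i$ and $\bb_n$. Without the conditioning, the tested word fails to be good with probability at most $1/20$. The conditioning event has probability at least $19/20$, so $\varpi_n\geq18/19$.

The test succeeds, that is $\zeta_n=1$, when the tested word is good and $u_n\leq9/(10\varpi_n)$. From the time of an abort on, we simply set $\zeta_n=\ind\{u_n\leq9/10\}$.

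If $\zeta_n=1$ and the procedure has not aborted, then $\bc_1\cdots\bc_n$ is good. Indeed, the tested word $\bc_i\cdots\bc_n$, where $i\leq n$, is good and $\zeta_{i-1}=1$, so the claim follows by induction.

Let $\mathcal G_n$ be generated by all the $\bv_k$, by $\zeta_1,\dots,\zeta_n$, and by the cells whose index is at most $n$ and is not free after the $n$-th test. We claim that, given $\mathcal G_n$, the other cells are independent; a free cell $\bc_i$ has its law given $\bv_i$, conditioned to be good; and a cell $\bc_k$, $k>n$, has its law given $\bv_k$.

This follows by induction on $n$. In a test of the first kind, $\varpi_n$ depends only on $\bv_n$. So a success conditions $\bc_n$ to be good and gives no other information, while a failure reveals $\bc_n$. In a test of the second kind, the cells strictly between $i$ and $n$ are $\mathcal G_{n-1}$-measurable. The outcome then depends only on $u_n,\bc_i,\bc_n$, and these two cells are revealed by $\mathcal G_n$.

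The claim shows that $\PP(\zeta_n=1\mid\mathcal G_{n-1})=9/10$. Hence \emph{the $\zeta_n$ are i.i.d.\ and independent of the sequence $(\bv_k)$}.

\medskip
\noindent\underline{Step 3: regeneration}. Until the procedure aborts, the number of free indices after $n$ tests is
\[
\phi_n:=\sum_{k=1}^n(\zeta_{k-1}\zeta_k+\zeta_{k-1}-1)\ \geq\ n-3\sum_{k=1}^n(1-\zeta_k).
\]
The lower bound is a random walk with bounded steps of mean $7/10$. So the event $E=\{\phi_n\geq0\text{ for all }n\}$, which says that the procedure never aborts, has positive probability. Let $\tau\geq1$ be the first time at which $(\phi_n)_{n\geq1}$ attains its minimum. Since $\phi_\tau\leq\phi_1\leq1$, the variable $\tau$ has an exponential tail.

Let $E^{(n)}$ be the event that the procedure started afresh with $(\bc_k,u_k)_{k>n}$ never aborts. If $\zeta_n=0$, then $\phi_{n+1}<\phi_n$. If $\zeta_n=1$ and no abort has occurred, then the original procedure and the fresh one make the same tests until the fresh one aborts. This happens exactly when $\phi$ goes below $\phi_n$. Therefore
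\begin{equation}\label{eq-regen}
E\cap\{\tau=n\}=\{\zeta_n=1,\ \phi_n\geq0,\ \phi_k>\phi_n\text{ for }1\leq k<n\}\cap E^{(n)} .
\end{equation}
The first event on the right depends only on $(\bc_k,u_k)_{k\leq n}$. Thus, under $\PP(\cdot\mid E)$, the word $\bw_1=\bc_1\cdots\bc_\tau$ is good, and the sequence $(\bc_k,u_k)_{k>\tau}$ is independent of it and has again the conditional law given $E$. By iteration, we cut the sequence of cells into i.i.d.\ good blocks.

Under $\PP$, we start again from the next cell whenever the procedure aborts. After a geometric number of attempts we reach a run which never aborts, and its law is the conditional law given $E$. We let $t_0$ be the number of letters preceding this run, and $t_1<t_2<\cdots$ the ends of its blocks.

\medskip
\noindent\underline{Step 4: the estimates}. Let $J$ be the set of positions in $\bw_1$ of the letters of $\bv_1,\dots,\bv_\tau$. Both $E$ and $\tau$ are functions of $(\zeta_n)$, which is independent of $(\bv_k)$. This gives (i). It also shows that, given $E$, $\tau$ and the lengths of the $\bv_k$, the groups forming these words are i.i.d.\ with law $\rho\leq2\mu^{\otimes N}$. Any $k$ distinct letters with positions in $J$ therefore have a conditional law bounded by $2^k\mu^{\otimes k}$. This gives (ii), with $C_{k,l}=2^k\,\EE m^{k+l}$.

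By (\ref{eq-regen}) with $n=1$, for every measurable set $\mathcal A$ of words,
\begin{equation}\label{eq-one}
\PP(\bw_1\in\mathcal A)\geq\PP(\zeta_1=1,\ \bc_1\in\mathcal A)\geq\tfrac9{10}\,\PP(\bc_1\text{ is good},\ \bc_1\in\mathcal A).
\end{equation}
In case {\bf I}, consider the event that $\bv_1$ is a single group whose first letter satisfies $\ln\|A\|\geq x$ and whose other letters lie in a fixed tame set of positive measure. Since $\rho\geq\frac12\mu^{\otimes N}$, its probability is at least $c\,\PP(\ln\|A_1\|\geq x)$. On this event $\ln\|A(\bc_1)\|\geq x-C$, and $\bc_1$ is good with conditional probability at least $19/20$. With (\ref{eq-one}), this proves (iii).

It remains to check {\bf AM}. The matrices $A(\bw_j)$ lie in $\Gamma$. Almost surely, $\frac1n\ln\|A_{n,k}\|\to0$ for every $k$, and $t_j/j\to\EE m$. Hence $\frac1j\ln\|A(\bw_j)\cdots A(\bw_1)\|\to0$.

Finally, let $n$ be a multiple of $N$. Then $A(\bv_1)$ falls in any given neighbourhood of $M_0^n$ with positive probability. By (\ref{G1}) and (\ref{G2}), with positive probability $\bc_1$ is good and $\|A(\bc_1)\|\geq\frac c2\|M_0^n\|$. As $\|M_0^n\|\to\infty$, (\ref{eq-one}) shows that $\|A(\bw_1)\|$ is unbounded. \hfill$\Box$

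\begin{thebibliography}{99}

\bibitem{AMS} H.~Abels, G.~A.~Margulis and G.~A.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem{AI} G.~Alsmeyer and A.~Iksanov, \emph{Recurrence and transience of random difference equations in the critical case}, Ann. Inst. H. Poincar\'e Probab. Statist. 59 (2023); arXiv:2105.04994.

\bibitem{ABP} R.~Aoun, S.~Brofferio and M.~Peign\'e, \emph{Recurrence of multidimensional affine recursions in the critical case}, arXiv:2408.03853.

\bibitem{ABP2} R.~Aoun, S.~Brofferio and M.~Peign\'e, \emph{Local contraction of stochastic affine recursions of $\RR^d$}, arXiv:2611.08806.

\bibitem{BBE} M.~Babillot, P.~Bougerol and L.~Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. 25 (1997), 478--493.

\bibitem{BQ} Y.~Benoist and J.-F.~Quint, \emph{Central limit theorem for linear groups}, Ann. Probab. 44 (2016), 1308--1340.

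\bibitem{BPP} S.~Brofferio, M.~Peign\'e and T.~D.~C.~Pham, \emph{On the affine recursion on $\RR_+^d$}, arXiv:2003.09380.

\bibitem{E} L.~Elie, \emph{Comportement asymptotique du noyau potentiel sur les groupes de Lie}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 257--364.

\bibitem{GM} C.~M.~Goldie and R.~A.~Maller, \emph{Stability of perpetuities}, Ann. Probab. 28 (2000), 1195--1218.

\bibitem{Go} S.~Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022), 635--671.

\bibitem{GLP} I.~Grama, E.~Le Page and M.~Peign\'e, \emph{Conditioned limit theorems for products of random matrices}, Probab. Theory Related Fields 168 (2017), 601--639.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. 141 (1989), 148--188.

\bibitem{Pe1} A.~P\'eneau, \emph{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2408.11474.

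\bibitem{Pe2} A.~P\'eneau, \emph{Convergence to stable laws for products of random matrices}, arXiv:2601.04863.

\bibitem{Pham} T.~D.~C.~Pham, \emph{Conditioned limit theorems for products of positive random matrices}, arXiv:1703.04949.

\bibitem{PV} V.~Yu.~Protasov and A.~S.~Voynov, \emph{Matrix semigroups with constant spectral radius}, Linear Algebra Appl. 513 (2017), 376--408; arXiv:1407.6568.

\end{thebibliography}

\end{document}
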